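\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\as}{{\mathcal A}}
\newcommand{\ks}{{\mathcal K}}
\newcommand{\hu}{{\mathcal H}^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Healing small cracks in elastic bodies]
{Healing small cracks in elastic bodies:\\ a short proof of local minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chambolle, Giacomini and Ponsiglione:
if the elastic solution of a planar hyper-elastic body has only weak
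singularities, then every sufficiently short crack with at most $m$ connected
components raises the Griffith energy. We heal the cracked displacement with a
cut-off function, one component at a time, and compare the elastic solution
with a convex combination of itself and the healed displacement. The only
analytic tool is the Poincar\'e inequality on an annulus and on a half annulus.
Neither duality nor any differential equation is used, and the energy density
need not be differentiable or strictly convex.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

In Griffith's theory a crack has to pay for its length with the bulk energy it
releases. Whether a sound body can begin to break gradually thus depends on how
much energy a very short crack can release. Francfort and Marigo \cite{FM}
studied this question for cracks running along prescribed curves. Chambolle,
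Giacomini and Ponsiglione \cite{CGP} removed the restriction on the path, and
deduced that initiation is brutal when the singularities of the body are weak.
The purpose of this note is to prove the minimality theorem behind their
conclusion by a direct comparison.

Let $\Om\subseteq\R^2$ be a bounded Lipschitz open set. Let
$\partial_D\Om\subseteq\partial\Om$ be relatively open, and assume, as in
\cite[Section 3]{CGP}, that
\begin{equation}\label{bdry}
\partial\Om\setminus\partial_D\Om\ \text{ has finitely many connected components.}
\end{equation}
Let $f:\Om\times\R^2\to\R$ be a Carath\'eodory function, convex in the second
variable, with
\begin{equation}\label{growth}
a|\xi|^p\le f(x,\xi)\le b(1+|\xi|^p)
\end{equation}
for some $a,b>0$ and $1<p<\infty$. The bulk energy of a displacement $v$ is
$$
W(v):=\int_\Om f(x,\nabla v)\,dx.
$$
We write $\ks_m(\Omb)$ for the family of closed sets $\Gamma\subseteq\Omb$ with
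at most $m$ connected components and with $\hu(\Gamma)<\infty$, and we put
$$
\as(\Gamma):=\{z\in W^{1,p}(\Om\setminus\Gamma)\,:\,
z=0\text{ on }\partial_D\Om\setminus\Gamma\text{ in the sense of traces}\}.
$$
Given a boundary datum $\psi\in W^{1,p}(\Om)$, the displacements admissible for
the crack $\Gamma$ are the elements of $\psi+\as(\Gamma)$. An \emph{elastic
solution} is a minimizer $u$ of $W$ on $\psi+\as(\emptyset)$. It has
\emph{uniformly weak singularities} if there are $\alpha>1$ and $M,r_0>0$ such
that
\begin{equation}\label{weak}
\int_{\Om\cap B_r(x)}|\nabla u|^p\,dy\le Mr^\alpha
\qquad\text{for all }x\in\Omb,\ 0<r\le r_0.
\end{equation}

\begin{theorem}[{\cite[Theorems 1.1 and 3.2]{CGP}}]\label{main}
Let $u$ be an elastic solution with uniformly weak singularities, and let $k>0$
and $m\ge1$. There is $l^*>0$, depending only on $\Om$, $\partial_D\Om$, $m$,
$k$ and the constants in \eqref{growth} and \eqref{weak}, such that
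\begin{equation}\label{minimality}
W(u)<W(v)+k\hu(\Gamma)
\end{equation}
whenever $\Gamma\in\ks_m(\Omb)$, $0<\hu(\Gamma)<l^*$ and $v\in\psi+\as(\Gamma)$.
\end{theorem}

Taking for $v$ a displacement $u_\Gamma$ of least energy gives the formulation
of \cite{CGP}. The crack may touch, or run along, any part of $\partial\Om$.
The further hypotheses made in \cite{CGP}, namely that $f(x,\cdot)$ is strictly
convex and $C^1$, that $f(x,0)=0$ and that $\psi$ is bounded, will not be needed.
Condition \eqref{bdry} is a standing assumption for \cite[Theorem 3.2]{CGP},
although the introduction of that paper does not mention it. We shall see that
the theorem is false without it.

The proof in \cite{CGP} works with stresses. Convex duality bounds the released
energy in terms of any equilibrated stress field which vanishes near the crack.
To build one, the authors merge balls until they obtain a well separated
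covering of $\Gamma$, cut off the elastic stress, and restore equilibrium by
solving $p$-Laplace problems with several kinds of boundary conditions. These
are estimated through a Poincar\'e inequality which is proved to be uniform over
a family of Lipschitz domains. Related bounds near the tip of an existing crack
appear in \cite{CFM} and \cite{BCL}. The argument of \cite{BCL}, for a connected
increment at an interior point, is again dual, and builds the stress field from
a conjugate function.

We work with displacements instead, and \emph{heal} the crack. This possibility
is raised in the introduction of \cite{CGP}, and set aside as seeming difficult
for general cracks. The natural obstacle is that healing multiplies the energy
of $v$ near $\Gamma$ by a large constant, while \eqref{weak} says nothing about
that energy. Our main observation is that the large constant does no harm. If
$\tilde v$ is the healed displacement, we test the minimality of $u$ with
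$$
(1-t)u+t\tilde v
$$
for a small fixed $t$. The cost of healing then carries a factor $t^p$, whereas
the energy of $v$ is at our disposal with a factor $t$, and $p>1$. So the
crudest healing is enough, and the components of $\Gamma$ can be removed one
after another, in discs which are free to overlap.

The healing step follows a familiar pattern. Subtracting a constant and using
the Poincar\'e inequality is the classical way to extend a function into the
holes of a perforated domain, see \cite{CSJP}. Successive Sobolev replacements
in balls were used by Conti, Focardi and Iurlano
\cite[Theorem 2.1 and Proposition 3.2]{CFI}, in the much harder setting of
$SBD^p$ functions with a small jump set. We rely on none of these results.

Section~\ref{estsec} contains the healing lemma and the resulting bound on the
released energy. Theorem~\ref{main} is deduced in Section~\ref{minsec}.
Appendix~\ref{app}, which plays no part in the proof, shows that \eqref{bdry}
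cannot be dropped.

\section{The healing lemma and the main estimate}\label{estsec}

In this section and the next, $l_0$, $\Lambda$, $C$ and $C_1$ are positive
constants depending only on $\Om$, $\partial_D\Om$, $m$, $p$, $a$ and $b$, and
$C$ may change from line to line. Discs are open, and $B_r:=B_r(0)$. Recall that
a set of finite length has zero area, and that the diameter of a connected set
does not exceed its length. Since $\partial\Om$ is a finite union of disjoint
Jordan curves, \eqref{bdry} implies that $\partial_D\Om$ has finitely many
components, each of positive diameter.

The following estimate requires no assumption on the singularities of $u$.

\begin{theorem}\label{estthm}
There are $l_0$, $\Lambda$ and $C$ with the following property. Let
$0<l\le l_0$, let $\Gamma\in\ks_m(\Omb)$ with $\hu(\Gamma)\le l$, and set
$V:=\{x\in\Om:\dist(x,\Gamma)<\Lambda l\}$. If $u$ is an elastic solution and
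$v\in\psi+\as(\Gamma)$, then
\begin{equation}\label{est}
W(u)-W(v)\le C\int_V(1+|\nabla u|^p)\,dx.
\end{equation}
\end{theorem}

We first show how to heal the crack.

\begin{lemma}\label{heallem}
There are $l_0$, $\Lambda$ and $C\ge1$ such that, for $l$, $\Gamma$ and $V$ as
above and for every $z\in\as(\Gamma)$, some $\tilde z\in\as(\emptyset)$ satisfies
\begin{equation}\label{heal}
\tilde z=z\ \text{ in }\Om\setminus V,\qquad
\int_V|\nabla\tilde z|^p\,dx\le C\int_V|\nabla z|^p\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Fix a component $\Gamma'$ of $\Gamma$ and a point $x'\in\Gamma'$. It suffices to
find $\tilde z\in\as(\Gamma\setminus\Gamma')$ satisfying \eqref{heal} with
$\Om\cap B_{\Lambda l}(x')$ in place of $V$. Indeed \eqref{heal} then holds for
the larger set $V$ too, and repeating the operation at most $m$ times removes
the whole crack, with constant $C^m$.

\smallskip
\emph{Step 1: coordinates.} We may assume that, for some $\rho\le Cl$, all
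components of $\Gamma$ have diameter at most $\rho$, that
$\Gamma'\subseteq B_\rho$, and that $\Om\cap B_{4^m\rho}$ is either the disc
$B_{4^m\rho}$ or its upper half.

If $\dist(x',\partial\Om)\ge2\cdot4^ml$, move $x'$ to the origin and take
$\rho:=2l$. Otherwise move to the origin a point of $\partial\Om$ nearest to
$x'$. After a rotation, $\Om$ coincides in a neighborhood of the origin with
$\{y_2>g(y_1)\}$, where $g:\R\to\R$ is $L$-Lipschitz and $g(0)=0$. By
compactness, $L$ and the size of the neighborhood can be taken to depend only on
$\Om$. Apply the map $(y_1,y_2)\mapsto(y_1,y_2-g(y_1))$. Both this map and its
inverse are $(1+L)$-Lipschitz, so the change of variables affects only the
values of $\Lambda$ and $C$. If $l_0$ is small, $\rho:=(1+L)4^{m+1}l$ has the
required properties.

\smallskip
\emph{Step 2: an annulus without cracks.} Consider the $m$ annuli
$$
\{r<|y|<3r\},\qquad r=\rho,\ 4\rho,\ \dots,\ 4^{m-1}\rho.
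$$
Points in different annuli are more than $\rho$ apart. So each component of
$\Gamma$ meets at most one annulus, and $\Gamma'$ meets none. Hence we can fix
one of these values of $r$ for which the annulus misses $\Gamma$. The set
$A:=\Om\cap\{r<|y|<3r\}$ is a fixed annulus or half annulus dilated by the
factor $r$, and $z\in W^{1,p}(A)$.

\smallskip
\emph{Step 3: the Poincar\'e inequality.} Let $c:=0$ if $\partial_D\Om$ meets
$B_{2r}$, and let $c$ be the mean value of $z$ on $A$ otherwise. Then
\begin{equation}\label{poinc}
\int_A|z-c|^p\,dy\le Cr^p\int_A|\nabla z|^p\,dy.
\end{equation}
For the mean value this is the usual Poincar\'e inequality, rescaled. In the
other case $A$ is a half annulus, and some component of $\partial_D\Om$ meets
$B_{2r}$. If $l_0$ is small, this component is too large to lie in $B_{3r}$, so
it contains one of the two segments $\{2r<\pm y_1<3r,\ y_2=0\}$. That segment
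misses $\Gamma$, hence $z$ vanishes on it. Now \eqref{poinc} is the rescaled
Poincar\'e inequality for functions vanishing on a fixed segment of the
boundary.

\smallskip
\emph{Step 4: the cut-off.} Let $0\le\varphi\le1$ be Lipschitz, with $\varphi=0$
in $B_r$, $\varphi=1$ outside $B_{2r}$ and $|\nabla\varphi|\le1/r$. Set
$$
\tilde z:=\varphi z+(1-\varphi)c.
$$
This function is constant near $\Gamma'$, and $(1-\varphi)c=0$ on
$\partial_D\Om$ by the choice of $c$. Thus
$\tilde z\in\as(\Gamma\setminus\Gamma')$. Moreover $\tilde z=z$ outside $B_{2r}$,
and $|\nabla\tilde z|\le|\nabla z|+r^{-1}|z-c|\,1_A$ almost everywhere, so
\eqref{poinc} gives
$$
\int_{\Om\cap B_{3r}}|\nabla\tilde z|^p\,dy\le
C\int_{\Om\cap B_{3r}}|\nabla z|^p\,dy.
$$
In the original coordinates $B_{3r}$ is a set of diameter at most $Cl$
containing $x'$, so it lies in $B_{\Lambda l}(x')$ for a suitable $\Lambda$.
\end{proof}

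\begin{proof}[Proof of Theorem \ref{estthm}]
Apply Lemma~\ref{heallem} to $z:=v-u$, and let $0<t<1$. Outside $V$ we have
$u+t\tilde z=(1-t)u+tv$. Since $f$ is convex and nonnegative,
\begin{equation}\label{outside}
\int_{\Om\setminus V}f(x,\nabla u+t\nabla\tilde z)\,dx
\le(1-t)W(u)+t\int_{\Om\setminus V}f(x,\nabla v)\,dx.
\end{equation}
In $V$ we use the upper bound in \eqref{growth}, then \eqref{heal} and
$|\nabla z|\le|\nabla u|+|\nabla v|$. This yields
\begin{equation}\label{inside}
\int_Vf(x,\nabla u+t\nabla\tilde z)\,dx
\le C_1\int_V(1+|\nabla u|^p)\,dx+C_1t^p\int_V|\nabla v|^p\,dx,
\end{equation}
with $C_1$ independent of $t$. Fix $t$ so small that $C_1t^{p-1}\le a$. By the
lower bound in \eqref{growth}, the last term of \eqref{inside} is then at most
$t\int_Vf(x,\nabla v)\,dx$. As $u+t\tilde z\in\psi+\as(\emptyset)$, the
minimality of $u$ and the sum of \eqref{outside} and \eqref{inside} give
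$$
W(u)\le W(u+t\tilde z)\le(1-t)W(u)+tW(v)+C_1\int_V(1+|\nabla u|^p)\,dx.
$$
This is \eqref{est}, with $C=C_1/t$.
\end{proof}

\section{The minimality result}\label{minsec}

It remains to insert the bound \eqref{weak} in the main estimate.

\begin{proof}[Proof of Theorem \ref{main}]
Let $l:=\hu(\Gamma)>0$ be so small that $l\le l_0$ and $(\Lambda+1)l\le r_0$. The
set $V$ is covered by at most $m$ discs of radius $(\Lambda+1)l$, one centered
on each component of $\Gamma$. By \eqref{est} and \eqref{weak},
\begin{equation}\label{rate}
W(u)-W(v)\le Cm\left[\pi(\Lambda+1)^2\,l^2+M(\Lambda+1)^\alpha\,l^\alpha\right].
\end{equation}
Since $\alpha>1$, the right-hand side is less than $kl$ for all $l$ below a
threshold $l^*>0$ which depends only on the quantities listed in the statement.
\end{proof}

\begin{remark}\textbf{(Cracks of zero length)}
If $\hu(\Gamma)=0$, the choice $v=u$ shows that \eqref{minimality} cannot be
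strict. In this case \eqref{rate} holds for all small $l>0$, so that
$W(u)\le W(v)$.
\end{remark}

\begin{remark}\textbf{(Localization and critical singularities)}
Condition \eqref{weak} was used only for discs centered on $\Gamma$, which gives
the localized statement \cite[Proposition 3.7]{CGP}. By \eqref{rate} the
conclusion also holds for $\alpha=1$, provided $Cm(\Lambda+1)M<k$. This is
\cite[Remark 3.6]{CGP}.
\end{remark}

\begin{remark}\textbf{(Vector valued displacements)}
No truncation or maximum principle was used, so the proof applies word for word
to $\R^d$-valued displacements under \eqref{growth}. The separate results of
\cite{CGP} on linearized elasticity and on $SBV$ displacements are not
considered here.
\end{remark}

\appendix
\section{The assumption on the Dirichlet boundary}\label{app}

We show that Theorem~\ref{main} can fail if $\partial_D\Om$ is merely relatively
open. We use the interior Calder\'on--Zygmund estimate for the $p$-Laplacian
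(see \cite{KZ}): if $u\in W^{1,p}$ is a weak solution of
$\Div(|\nabla u|^{p-2}\nabla u)=\Div(|H|^{p-2}H)$ in an open set, and $H\in L^s$
with $p<s<\infty$, then $\nabla u\in L^s_{\rm loc}$.

Let $p=4$, let $f(x,\xi)=|\xi|^4/4$, and let $\Om$ be the upper half of $B_1$.
For $j\ge1$ let $I_j$ be the open horizontal segment with center
$P_j:=(2^{-j},0)$ and length $\eps_j<2^{-j-3}$, to be chosen. Let
$\partial_D\Om$ be the union of the open upper semicircle and of all the $I_j$.
Denote by $\mu_j$ the uniform probability measure on $I_j$, and set
$$
F_j:=2^{-j}\eps_j^{1/3},\qquad\mu:=\sum_jF_j\mu_j.
$$
The field $G_j:=\mu_j*\frac{x}{2\pi|x|^2}$ has divergence $\mu_j$. It has only
logarithmic singularities, at the ends of $I_j$, and it decays like $1/|x|$. So
it belongs to $L^3(\R^2)$, and by scaling its norm is a constant multiple of
$\eps_j^{-1/3}$. Hence $\mu=\Div G$, where $G:=\sum_jF_jG_j$ is bounded in
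$L^3(\R^2)$ independently of the lengths $\eps_j$.

Let $u\in W^{1,4}_0(B_2)$ solve $-\Div(|\nabla u|^2\nabla u)=2\mu$. Testing with
$u$ bounds $\|\nabla u\|_{L^4}$ independently of the $\eps_j$. The estimate
quoted above gives $\nabla u\in L^9(B_1)$, so \eqref{weak} holds with
$\alpha=10/9$ by H\"older's inequality. By uniqueness $u$ is even in $x_2$, and
therefore
\begin{equation}\label{flux}
\int_\Om|\nabla u|^2\nabla u\cdot\nabla\phi\,dx=\int\phi\,d\mu
\end{equation}
for every $\phi\in W^{1,4}(\Om)\subseteq C^0(\Omb)$ vanishing on the semicircle.
The right-hand side is zero for $\phi\in\as(\emptyset)$. Thus $u$ is the elastic
solution for the bounded datum $\psi:=u$.

Fix $\phi_j\in C_c^\infty(B_{2^{-j-2}}(P_j))$ equal to $1$ on
$B_{2^{-j-3}}(P_j)$. Then $u-t\phi_j$ is admissible for the connected crack
$\overline{I_j}$. By \eqref{flux} and Taylor's formula,
$$
W(u)-W(u-t\phi_j)\ge tF_j-K_jt^2\qquad\text{for }0<t\le1,
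$$
where $K_j\ge1$ depends only on $\phi_j$ and on the bound for
$\|\nabla u\|_{L^4}$, hence not on the lengths of the segments. For
$t=F_j/(2K_j)$ the right-hand side equals $4^{-j-1}\eps_j^{2/3}/K_j$, which
exceeds $j\eps_j$ if $\eps_j$ is chosen small enough. So for every $k>0$ there
are arbitrarily short cracks violating \eqref{minimality}.

\end{document}
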